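# A Covariance-Weighted Shear-Improved Smagorinsky Model for Large-Eddy Simulation of Wall-Bounded Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subgrid-scale model is introduced which refines the shear-improved Smagorinsky model of Lévêque, Toschi, Shao & Bertoglio (2007). The resolved strain is weighted by the inverse covariance of its own fluctuations. No wall distance, test filter or new constant is needed. The stress is frame-indifferent, reduces to Smagorinsky's in isotropic turbulence and leaves the linear stability of laminar flows unchanged. Its energy flux follows the two-term law of shear turbulence within a factor of two at every shear rate. For non-degenerate statistics, all its components have the near-wall order of the exact stress. With such statistics prescribed, the three-dimensional equations with no-slip walls have a unique global weak solution at every Reynolds number. By contrast, the usual wall-adapting eddy viscosities, which depend only on the local velocity gradient, are all shown to lose parabolicity. The results are analytical, and no simulation is reported.

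## 1. Introduction

A subgrid-scale (SGS) model for large-eddy simulation (LES) faces conflicting demands near a solid boundary. It must fade in the viscous sublayer, where the shear is largest, and yet remain strong enough to control the resolved motion. Lévêque et al. (2007) addressed the first demand by removing the mean shear from the Smagorinsky viscosity, and obtained accurate channel-flow statistics without a damping function. Here we use the second moments of the strain as well as its mean, and prove that both demands can then be met. We begin with the framework.

The resolved velocity $u$ (overbars are omitted) obeys

$$\partial_t u+u\cdot\nabla u=-\nabla p+\nu\nabla^2u+\nabla\cdot\sigma+f,\qquad \nabla\cdot u=0, \tag{1.1}$$

where $-\sigma$ models the traceless part of the SGS stress $\tau$. We write $G_{ij}=\partial_ju_i$, and $S$ for the symmetric part of $G$. For matrices we set $X\cdot Y=2X_{ij}Y_{ij}$ and $|X|^2=X\cdot X$. Brackets denote an ensemble average, and

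$$M=\langle S\rangle,\qquad S'=S-M,\qquad F=\langle\sigma_{ij}S_{ij}\rangle,\qquad \ell=C_s\Delta .$$

Thus $F$ is the mean SGS energy flux, $\Delta$ is the filter width, and the Smagorinsky model is $\sigma=2\ell^2|S|S$.

At a distance $y$ from a no-slip wall, the tangential velocity is of order $y$ and the normal velocity of order $y^2$. For a filter acting parallel to the wall this gives (Chapman & Kuhn 1986; Silvis & Verstappen 2015)

$$\tau_{xy},\ \tau_{yz}\sim y^3,\qquad \tau_{xx},\ \tau_{xz},\ \tau_{zz}\sim y^2. \tag{1.2}$$

The remaining law, $\tau_{yy}=O(y^4)$, can always be met through the isotropic part, which is absorbed in the pressure.

The Smagorinsky model violates (1.2), but it has unique global solutions (Ladyzhenskaya 1969; Lions 1969). For viscosities that vanish at the wall the theory is mainly one of existence (Rappaz & Rochat 2016; Berselli & Breit 2021). Pakzad & Siddiqua (2025), working on a related model, need a mixing length bounded away from zero for uniqueness, and leave the removal of that condition open. Layton (2026) has to assume existence for an ensemble viscosity of order $y^2$. We know of no three-dimensional global uniqueness theorem for an eddy-viscosity model with the cubic wall law.

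Section 2 establishes a limitation of existing models and introduces the new one. Section 3 derives its near-wall behaviour and proves well-posedness. Section 4 discusses the scope of the results.

## 2. A covariance-weighted shear-improved model

### 2.1. The baseline: shear-improved and wall-adapting models

The model of Lévêque et al. is

$$\sigma=2\ell^2\,(|S|-|M|)\,S. \tag{2.1}$$

It is cheap, vanishes in laminar flow, and has been extended to complex flows by running time averages (Cahuzac et al. 2010). Its authors argue from the energy budget of shear turbulence that $F$ should contain two terms, of orders $\ell^2\langle|S'|^3\rangle$ and $\ell^2|M|\langle|S'|^2\rangle$. They recover the first at weak shear. They recover the second at strong shear, with coefficient $1/2$, under the approximation $\langle|S|^3\rangle\approx\langle|S|^2\rangle^{3/2}$.

Three defects remain. The stress (2.1) does not vanish at a wall where the shear fluctuates. It is of first order in $S'$, so it alters the linearised equations. Finally, the total viscosity is negative at small $S$ when $\ell^2|M|>\nu$. Clipping the eddy viscosity at zero removes the last defect, but changes the strong-shear flux to $\ell^2|M|\langle(M\cdot S')_+\rangle$, which has the wrong order.

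The main alternatives are the dynamic model (Germano et al. 1991) and *local* viscosities $\nu_T(G)$ designed to vanish in simple shear. The latter include the WALE model (Nicoud & Ducros 1999) and the models of Vreman (2004), Nicoud et al. (2011), Verstappen (2011), Rozema et al. (2015), Trias et al. (2015) and Silvis, Remmerswaal & Verstappen (2017). No scalar viscosity reproduces both orders in (1.2), because $S_{xx}/S_{xy}=O(y)$. Tensorial closures are not so restricted, whether local (Silvis & Verstappen 2015) or dynamic (Agrawal et al. 2022).

Local closures meet a further obstacle. Call a law $\sigma(G)$ *parabolic* if, for all traceless $G$ and orthonormal vectors $a,k$, the shear traction

$$t\mapsto a\cdot(2\nu S_t+\sigma(G_t))\,k,\qquad G_t=G+t\,a\otimes k, \tag{2.2}$$

is non-decreasing. This is the Legendre–Hadamard condition. Where the slope is negative, the energy of a small plane wave with polarisation $a$ and direction $k$ grows at a rate proportional to its squared wavenumber. The importance of such tangent diffusivities has been stressed for learned closures by Zhang & Karniadakis (2026). A *simple shear* is a non-zero matrix $a\otimes n$ with $a\cdot n=0$.

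**Theorem 1.** *Let $\sigma(G)$ be symmetric, traceless and parabolic.*

*(a) Suppose that $\sigma=2\nu_T(G)S$ with $\nu_T\ge0$, and that $\nu_T(G)\to0$ whenever $G$ tends to a simple shear. Then*

$$\nu_T(G)\,|S|\le K_0\,\nu\,|G|$$

*for all $G$, with an absolute constant $K_0$. In particular, if $\nu_T$ is positively homogeneous of degree one, then $\sigma\equiv0$.*

*(b) Suppose instead that $\sigma$ is continuous and positively homogeneous of degree two. Suppose that its wall-shear components are $o(y^2)$ for every polynomial solenoidal field vanishing on a plane. Then $\sigma_{ij}S_{ij}\le0$ for all $G$: the model never drains energy.*

*Proof of (a).* Put $\mu=\nu+\nu_T$ and $b=b(G,k)=Sk-(k\cdot Sk)k$. Adding $t\,b\otimes k$ to $G$ multiplies $b$ by $1+t/2$. Taking $a=b/|b|$ in (2.2) gives

$$\mu(G)\le(1+t/2)\,\mu(G+t\,b\otimes k),\qquad t\ge0, \tag{2.3}$$

which is trivial if $b=0$. We steer $G$ to a simple shear by such moves, in the manner of Petrov's controllability criterion.

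The simple shears form a smooth cone $\mathcal M$, the orbit of $G_*=e_1\otimes e_2$ under rotations and dilations. Its tangent space at $G_*$ consists of the traceless matrices whose entries 21, 23, 31 and 33 vanish. These four entries of $2b(G_*,k)\otimes k$ are

$$k_1^2(1-2k_2^2),\qquad k_1k_3(1-2k_2^2),\qquad -2k_1^2k_2k_3,\qquad -2k_1k_2k_3^2 .$$

No non-trivial combination of them is non-negative on the unit sphere. Indeed, on $k_3=0$ only the first survives and it changes sign, while the other three are linearly independent with zero mean. By compactness and symmetry, there is $c\in(0,1)$ such that for every $G_*\in\mathcal M$ and every traceless $Q$ normal to $\mathcal M$ at $G_*$, some $k$ satisfies

$$Q\cdot(b(G_*,k)\otimes k)\le-c\,|Q||G_*| .$$

Let $G$ lie at a distance $\delta\le c|G|/4$ from $\mathcal M$. Take a nearest point $G_*$ and $Q=G-G_*$. Since $b$ is linear in $G$ and $|b\otimes k|\le|G|$, the corresponding $k$ gives

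$$Q\cdot(b(G,k)\otimes k)\le-c\delta|G_*|+\delta^2\le-c\delta|G|/2 .$$

The move with $t=c\delta/(2|G|)$ therefore reduces the squared distance to at most $(1-c^2/4)\delta^2$, and displaces $G$ by at most $\delta$. If initially $\delta\le\eta|G|$, for a small enough absolute constant $\eta$, this step can be repeated indefinitely. The iterates converge geometrically to a point of $\mathcal M$, and the parameters $t$ have sum at most 1. By (2.3), $\mu(G)\le e^{1/2}\nu$.

Finally, take any $G$ with $S\ne0$, and let $k$ bisect the extreme principal axes of $S$. Then $|b|$ is comparable to $|S|$, and $b\otimes k\in\mathcal M$. One move, with $t$ a large fixed multiple of $|G|/|S|$, reaches the region $\delta\le\eta|G|$. So (2.3) gives the bound. In the homogeneous case, replace $G$ by $\lambda G$ and let $\lambda\to\infty$.

*Proof of (b).* By the same rescaling, (2.2) is non-decreasing with $\nu=0$. Let $n$ be a real unit eigenvector of $G^T$, let $a\perp n$, and put $P=I-n\otimes n$ and $y=n\cdot x$. The fields

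$$u=y\,(\pm a+PGPx)+\tfrac12y^2Gn$$

are solenoidal and vanish on $y=0$. Their gradient at $x=yn$ is $\pm a\otimes n+yG$. Taking $y=1/|t|$ shows that the monotone function $a\cdot\sigma(G+t\,a\otimes n)n$ tends to zero as $t\to\pm\infty$. It therefore vanishes, and $n$ is an eigenvector of $\sigma(G)$.

For almost every $G$ with three distinct real eigenvalues, the three vectors $n$ are pairwise non-orthogonal. Then $\sigma(G)$ is isotropic, hence zero. By continuity this holds for all $G$ with distinct real eigenvalues.

Now let $G$ be arbitrary and suppose $k\cdot Ga>0$. We have $\operatorname{tr}G_t^2=\operatorname{tr}G^2+2t\,k\cdot Ga$, and $\det G_t$ is affine in $t$. The discriminant $\frac12(\operatorname{tr}G_t^2)^3-27(\det G_t)^2$ is thus positive for large $t$, so $\sigma(G_t)=0$ there. Monotonicity gives $a\cdot\sigma(G)k\le0$. Choosing $a$ along the part of $G^Tk$ orthogonal to $k$, we get for every unit $k$

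$$\sigma k\cdot G^Tk-(k\cdot\sigma k)(k\cdot Gk)\le0 .$$

The mean of the left side over the sphere is $(\frac13-\frac2{15})\sigma_{ij}S_{ij}$. ∎

Part (a) applies to all seven local viscosities cited above, so each is anti-diffusive at some gradients. Its proof uses only $a\parallel b$, which is an eigenvector of the linearised diffusion matrix. Where $\nu_T$ is differentiable, the failure is thus a negative eigenvalue and not a transient effect.

### 2.2. The proposal: weighting the strain by its inverse covariance

We make two changes to (2.1). The first is to drop the term $2M\cdot S'$, which has zero mean, from $|S|^2$. The viscosity then becomes non-negative and quadratic in weak fluctuations.

The second concerns anisotropy. Let $C$ be the covariance of the strain, acting on the five-dimensional space of traceless symmetric matrices by $CX=\langle(S'\cdot X)S'\rangle$. A constant scalar viscosity drains each principal component in proportion to its variance. In isotropic turbulence the five drains are equal. At a wall the variances differ by a factor $y^2$, yet by (1.2) every product $\tau_{ij}S_{ij}$ is $O(y^3)$. This suggests equalising the drains, with viscosities inversely proportional to the variances. That is a modelling choice, and what we prove are its consequences.

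Define

$$A=\frac{5\,C^{-1}}{\operatorname{tr}C^{-1}},\qquad |X|_A^2=X\cdot AX,\qquad s=|S'|_A,\qquad m=|M|_A . \tag{2.4}$$

If $C$ is singular, replace it by $C+\epsilon I$ and let $\epsilon\to0$. Then $A$ is a multiple of the projector onto $\ker C$. In all cases $0\le A\le5I$. The proposed model is

$$\boxed{\ \sigma=2A\,(\nu_TS'+B),\qquad \nu_T=\ell^2\big(\sqrt{m^2+s^2}-m\big),\qquad B=\langle\nu_T\,(M-S')\rangle .\ } \tag{2.5}$$

The mean stress is $2\langle\nu_T\rangle AM$.

Several ingredients have precedents. The separate treatment of mean and fluctuating strain is due to Schumann (1975), and fourth-order viscosities were studied by Carati & Cabot (1996). Anisotropy serves as a wall sensor in Lumley (1978) and Horiuti (1993). Up to a factor, $s$ is the Mahalanobis distance, and inverse covariances also occur in the stochastic estimates of Langford & Moser (1999).

**Theorem 2.** *Let $S$ have any distribution with finite third moments.*

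*(i) The stress (2.5) is frame-indifferent. It equals the Smagorinsky stress if the distribution is isotropic.*

*(ii) One has $|\sigma|\le2\sqrt5\,\ell^2(s^2+\langle s^2\rangle)$ and $s^2\le5|S'|^2$. If $C$ is singular, then $\sigma=0$ almost surely.*

*(iii) The flux satisfies*

$$\tfrac12F_*\le F\le F_*,\qquad F_*=\ell^2\big(\langle s^3\rangle+\tfrac12\,m\langle s^2\rangle\big). \tag{2.6}$$

*For a fixed distribution of $S'$ with $C$ invertible, $F/F_*\to1$ both as $m\to0$ and as $m\to\infty$.*

*(iv) For given $A$, $M$ and $B$, the map $S\mapsto\sigma$ is monotone, and hence parabolic.*

*Proof.* (i) A change of frame, possibly time-dependent, conjugates $S$ by a rotation. This acts orthogonally on the strain space, and (2.4)–(2.5) commute with that action. The action is irreducible, so isotropy forces $M=B=0$ and $A=I$.

(ii) Put $R=\sqrt{m^2+s^2}$, so that $\nu_T=\ell^2s^2/(R+m)$. Then $\nu_T(s+m)\le\ell^2s^2$ and $|B|_A\le\ell^2\langle s^2\rangle$. Now use $|AX|\le\sqrt5|X|_A$. If $C$ is singular, $S'$ is almost surely orthogonal to $\ker C$, so $s=0$.

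(iii) The terms in $\langle\nu_TS'\rangle$ cancel, leaving

$$F=\big\langle(\nu_TS'+B)\cdot A(M+S')\big\rangle=\langle\nu_TR^2\rangle=\ell^2\Big\langle s^2\,\frac{R^2}{R+m}\Big\rangle .$$

It suffices to check that $R^2\le(R+m)(s+m/2)\le2R^2$. The first inequality follows from $R\ge s$ and $R\ge m$. The second follows from $s+m/2\le\frac{\sqrt5}2R$ and $ms+m^2/2\le\frac{1+\sqrt5}4R^2$. The two limits follow by dominated convergence.

(iv) Put $\xi=A^{1/2}S'$. The map $\xi\mapsto(\sqrt{m^2+|\xi|^2}-m)\xi$ is the gradient of a convex radial function. Hence $\sigma$ is the gradient of a convex function of $S$. ∎

By (ii), the model vanishes in laminar and in two-dimensional flows. Perturbations of size $\epsilon$ about a laminar flow produce a stress $O(\epsilon^2)$, so the linearised equations are those of Navier–Stokes.

When the fluctuations are isotropic, $A=I$. Then (2.6) contains both limits of Lévêque et al., including the coefficient $1/2$. It needs no moment approximation and also covers all intermediate shear rates.

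## 3. Analysis of wall-bounded flows

Let $\Omega$ be a smooth bounded domain or a periodic plane channel, with no-slip boundary $\Gamma$. Let $\ell$ be continuous and positive on $\overline\Omega$. Choose the unit of length so that the distance $d$ to $\Gamma$ is smooth in the wall layer $d\le1$. Put $y=\min(d,1)$, and $n=\nabla d$ in that layer.

Let $\Pi$ be the orthogonal projector onto the wall-shear strains $a\otimes n+n\otimes a$, with $a\perp n$. Set

$$\Pi^\perp=I-\Pi,\qquad E=y\,\Pi+\Pi^\perp,$$

with $E=I$ outside the layer. These objects enter the analysis but not the model.

### 3.1. Near-wall behaviour

Consider an ensemble of solenoidal no-slip fields with $\langle\|u\|_{C^2}^3\rangle<\infty$. On $\Gamma$ one has $G=a\otimes n$, where the wall shear $a$ is tangential. Hence $\Pi^\perp S=0$ on $\Gamma$, and

$$Z=y^{-1}ES=\Pi S+y^{-1}\Pi^\perp S$$

extends continuously to $\overline\Omega$. We call the ensemble *non-degenerate* if the covariance $\hat C$ of $Z$ is invertible at every point of $\overline\Omega$.

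In the interior this means that $C$ is invertible. On a plane wall it means that the fluctuations of

$$a_x,\qquad a_z,\qquad \partial_xa_x,\qquad \partial_za_z,\qquad \partial_xa_z+\partial_za_x$$

obey no exact linear relation. Kinematics imposes none, since $u=ya-\frac12y^2(\nabla\cdot a)n$ realises any wall shear $a(x,z)$.

**Theorem 3.** *For a non-degenerate ensemble there is $\alpha>0$ such that*

$$\alpha|EX|^2\le|X|_A^2\le\alpha^{-1}|EX|^2 \tag{3.1}$$

*throughout $\Omega$. Moreover*

$$\Pi\sigma=y^3\,\Pi\hat\sigma,\qquad \Pi^\perp\sigma=y^2\,\Pi^\perp\hat\sigma,\qquad F=y^3\hat F, \tag{3.2}$$

*where $\hat\sigma$ and $\hat F$ are continuous on $\overline\Omega$. At every wall point, $\hat F>0$ and each component of $\hat\sigma$ has positive mean square.*

*Proof.* Since $S=yE^{-1}Z$, we have $C^{-1}=y^{-2}E\hat C^{-1}E$. Therefore

$$A=E\hat AE,\qquad \hat A=\frac{5\,\hat C^{-1}}{\operatorname{tr}(E\hat C^{-1}E)} .$$

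On $\Gamma$ the denominator equals $\operatorname{tr}(\Pi^\perp\hat C^{-1}\Pi^\perp)>0$. So $\hat A$ is continuous and positive definite on the compact set $\overline\Omega$, which proves (3.1).

Next, $s=y|Z'|_{\hat A}$ and $m=y|\langle Z\rangle|_{\hat A}$. Hence $\nu_T=y\hat\nu$, where $\hat\nu$ is continuous, and positive whenever $Z'\ne0$. Substitution in (2.5) gives $\sigma=y^2E\hat\sigma$ and $F=y^3\hat F$, with

$$\hat\sigma=2\hat A\big(\hat\nu Z'+\langle\hat\nu(\langle Z\rangle-Z')\rangle\big),\qquad \hat F=\big\langle\hat\nu\,(|Z'|_{\hat A}^2+|\langle Z\rangle|_{\hat A}^2)\big\rangle>0 .$$

For $X\ne0$ and $Y=\hat AX$, we have

$$\langle(X\cdot\hat\sigma)(Y\cdot Z')\rangle=2\langle\hat\nu\,(Y\cdot Z')^2\rangle>0 .$$

Thus $X\cdot\hat\sigma$ is not almost surely zero. ∎

Both orders in (1.2) are therefore attained, on plane and curved walls alike, and no exponent has been adjusted.

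### 3.2. Existence and uniqueness of solutions

In a statistically stationary ensemble, $A$, $M$ and $B$ are fixed functions of position, and each realisation solves (1.1) with these coefficients. We assume only that they are measurable, that $A$ is symmetric, and that for some $\alpha>0$

$$\alpha|EX|^2\le|X|_A^2\le5|X|^2,\qquad \rho:=|M|_A+|B|_A^{1/2}\in L^3(\Omega). \tag{3.3}$$

By Theorems 2 and 3, every non-degenerate ensemble satisfies (3.3).

Let $H$ and $V$ be the usual spaces of solenoidal fields in $L^2$ and $H_0^1$. Write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the $L^2$ product. Put $Lu=A^{1/2}S(u)$ and $W=\{\phi\in V:L\phi\in L^3\}$, and define

$$g(\zeta)=\ell^2\big(\sqrt{m^2+|\xi|^2}-m\big)\,\xi+A^{1/2}B,\qquad \xi=\zeta-A^{1/2}M .$$

A *weak solution* is a field $u\in C([0,T];H)\cap L^2(0,T;V)$ with $Lu\in L^3((0,T)\times\Omega)$, for every $T$, such that

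$$\frac{d}{dt}(u,\phi)+\nu(\nabla u,\nabla\phi)+\int g(Lu)\cdot L\phi=\int u_iu_j\,\partial_j\phi_i+(f,\phi)\qquad\text{for all }\phi\in W. \tag{3.4}$$

**Theorem 4.** *Assume (3.3). For every $\nu>0$, steady force $f\in L^2$ and initial field in $H$, there is exactly one weak solution, and it exists for all time. Any two solutions satisfy*

$$\|u_1(t)-u_2(t)\|_2\le e^{K(1+t)}\,\|u_1(0)-u_2(0)\|_2, \tag{3.5}$$

*where $K$ depends only on $\Omega$, $\nu$, $\ell$, $\alpha$, $\|\rho\|_3$, $\|f\|_2$ and $\|u_1(0)\|_2$.*

The classical proof needs $\nabla u\in L^3$ up to the wall, which is not available. However, (3.3) leaves the three components $\Pi^\perp S$ undamped, and the next lemma shows that this is enough. Treating the normal velocity separately is familiar from the theory of anisotropic viscosity (Chemin et al. 2000).

**Lemma.** *Let $u,w\in V$, and suppose $N=\|ES(u)\|_3+\|u\|_3$ is finite. For every $\epsilon>0$,*

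$$\int_\Omega|u|^2|w|^2\le\epsilon\|\nabla w\|_2^2+K_\epsilon\big(N^3+\|\nabla u\|_2^2\big)\|w\|_2^2, \tag{3.6}$$

*where $K_\epsilon$ depends only on $\epsilon$ and $\Omega$.*

*Proof. Step 1: quantities controlled by $N$.* Since $|ES|\ge y|S|$, the symmetric gradient of $yu$ has $L^3$ norm at most $KN$. The field $yu$ vanishes on $\Gamma$, so the Korn and Sobolev inequalities give

$$\|y\nabla u\|_3+\|yu\|_9\le KN. \tag{3.7}$$

Identify the wall layer with $\Gamma\times(0,1)$; its volume element is comparable to the product measure. Write $u=u_\parallel+vn$ there. Let $[\psi]_q$ and $[\psi]_{1,q}$ denote the $L^q$ and $W^{1,q}$ norms on the surface at height $y$.

The tangential block of $S$ and the entry $n\cdot Sn=\partial_yv$ both belong to $\Pi^\perp S$. The tangential block is the symmetric surface gradient of $u_\parallel$ plus $v\nabla n$. Korn's inequality on a compact surface bounds the $W^{1,3}$ norm of a tangent field by the $L^3$ norms of the field and of its symmetric gradient. Its constant is uniform over our compact family of surfaces. Using also Hardy's inequality in $y$, and (3.7), we obtain

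$$\int_0^1[u_\parallel]_{1,3}^3\,dy+\|\partial_yv\|_3^3+\|v/y\|_3^3+\int_0^1y^3[v]_{1,3}^3\,dy\le KN^3. \tag{3.8}$$

*Step 2: two inequalities.* Let $\psi$ be a bounded $H^1$ function on the layer that vanishes at $y=0$. Put $\Lambda_q(\psi)=\operatorname{ess\,sup}_y[\psi]_q$. Then

$$\Lambda_q^q\le K\int|\psi|^{q-1}|\partial_y\psi|,\qquad\quad [\psi]_r^r\le K\,[\psi]_q^{\,r-3}\,[\psi]_{1,3}^3\quad\text{for } r=3+\tfrac32q. \tag{3.9}$$

The first follows by integrating from the wall. The second is the two-dimensional Gagliardo–Nirenberg inequality. We apply them to $\min(|u_\parallel|,j)$ and $\min(|v|,j)$, which inherit the bounds (3.8), and then let $j\to\infty$. The truncation justifies division by $\Lambda_q$.

*Step 3: tangential velocity.* Take $q=10$ and $r=18$. Then

$$\Lambda_{10}^{10}\le K\|\psi\|_{18}^9\,\|\partial_y\psi\|_2\le K\big(\Lambda_{10}^{15}N^3\big)^{1/2}\|\nabla u\|_2 .$$

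Hence

$$\Lambda_{10}(u_\parallel)^{5/2}\le KN^{3/2}\|\nabla u\|_2\le K\big(N^3+\|\nabla u\|_2^2\big). \tag{3.10}$$

*Step 4: normal velocity.* Take $q=6$ and $r=12$. Use Cauchy–Schwarz on each surface, then (3.9), then Cauchy–Schwarz in $y$ with (3.8):

$$\int|\psi|^{15/2}\le K\int_0^1[\psi]_3^{3/2}[\psi]_{12}^6\,dy\le K\Lambda_6^{9/2}\int_0^1\Big(\frac{[\psi]_3}{y}\Big)^{3/2}\big(y[\psi]_{1,3}\big)^{3/2}dy\le K\Lambda_6^{9/2}N^3 .$$

The power of $y$ gained from Hardy's inequality exactly cancels the power lost in the viscosity. It follows that

$$\Lambda_6^6\le K\|\psi\|_{15/2}^5\,\|\partial_y\psi\|_3\le K\Lambda_6^3N^3,$$

and so

$$\Lambda_6(v)^3\le KN^3. \tag{3.11}$$

*Step 5: conclusion.* On each surface, $[w]_{2q/(q-2)}\le K[w]_2^{1-2/q}[w]_{1,2}^{2/q}$. The Hölder, Poincaré and Young inequalities then give, in the layer,

$$\int\psi^2|w|^2\le K\Lambda_q^2\,\|w\|_2^{2-4/q}\|\nabla w\|_2^{4/q}\le\tfrac\epsilon3\|\nabla w\|_2^2+K_\epsilon\Lambda_q^{2q/(q-2)}\|w\|_2^2 .$$

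The exponent $2q/(q-2)$ is $5/2$ for $q=10$ and $3$ for $q=6$. So (3.10) and (3.11) bound the contributions of $u_\parallel$ and $v$. Outside the layer $y=1$, and by (3.7) the contribution is at most

$$\|yu\|_9^2\,\|w\|_{18/7}^2\le KN^2\|w\|_2^{4/3}\|\nabla w\|_2^{2/3}\le\tfrac\epsilon3\|\nabla w\|_2^2+K_\epsilon N^3\|w\|_2^2 .\qquad∎$$

*Proof of Theorem 4.* Given the lemma, we follow the monotonicity method (Lions 1969).

*Bounds.* The map $g$ is continuous and, as in Theorem 2(iv), monotone. Since $|\xi|-m\le\sqrt{m^2+|\xi|^2}-m\le|\xi|$, Young's inequality gives

$$|g(\zeta)|\le K(|\zeta|^2+\rho^2),\qquad g(\zeta)\cdot\zeta\ge c|\zeta|^3-K\rho^3 \tag{3.12}$$

for some $c>0$. The space $W$ is separable and dense in $H$. Choose independent fields $\phi_j$ with dense span in $W$, and let $u^n$ be the corresponding Galerkin approximations. They satisfy

$$\tfrac12\frac d{dt}\|u^n\|_2^2+\nu\|\nabla u^n\|_2^2+c\|Lu^n\|_3^3\le K\|\rho\|_3^3+\|f\|_2\|u^n\|_2 .$$

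Use Poincaré's inequality, (3.3), and $\|u\|_3^3\le K\|u\|_2^{3/2}\|\nabla u\|_2^{3/2}$. This gives, uniformly in $n$,

$$\|u^n(t)\|_2\le K,\qquad\int_0^t\big(\|\nabla u^n\|_2^2+\|Lu^n\|_3^3+N(u^n)^3\big)\,dt'\le K(1+t). \tag{3.13}$$

The lemma, with both fields equal to $u^n$, now bounds $u^n\otimes u^n$ in $L^2((0,T)\times\Omega)$.

*Passage to the limit.* For each $j$ the functions $(u^n,\phi_j)$ are equicontinuous. A subsequence therefore converges weakly in $H$ at every time. Since $V$ is compactly embedded in $H$, it also converges strongly in $L^2(0,T;H)$. We may further assume that

$$\nabla u^n\rightharpoonup\nabla u\ \text{ and }\ u^n\otimes u^n\rightharpoonup u\otimes u\ \text{ in }L^2,\qquad Lu^n\rightharpoonup Lu\ \text{ in }L^3,\qquad g(Lu^n)\rightharpoonup\chi\ \text{ in }L^{3/2}.$$

Thus $u$ satisfies (3.4) with $\chi$ in place of $g(Lu)$.

In this equation $\nabla\phi$ is paired with an $L^2$ field and $L\phi$ with an $L^{3/2}$ field, while $\nabla u\in L^2$ and $Lu\in L^3$. Mollification in time commutes with $L$. The usual argument (Temam 1977, ch. III, lemma 1.2) therefore shows that $u\in C([0,T];H)$ and that $u$ is an admissible test field. The convective term then vanishes.

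Compare the resulting energy identity with that of $u^n$. Weak lower semicontinuity gives

$$\limsup\iint g(Lu^n)\cdot Lu^n\le\iint\chi\cdot Lu .$$

By monotonicity, $\iint(\chi-g(\zeta))\cdot(Lu-\zeta)\ge0$ for all $\zeta\in L^3$. Take $\zeta=Lu\pm\lambda\zeta_1$ and let $\lambda\downarrow0$. This yields $\chi=g(Lu)$, so $u$ is a weak solution on $[0,T]$.

*Uniqueness.* By the lemma, every weak solution has $u\otimes u\in L^2$. The testing argument therefore applies to it, giving (3.13), and also to a difference $w=u_1-u_2$. Monotonicity and $\int w_iu_{2j}\,\partial_jw_i=0$ give

$$\tfrac12\frac d{dt}\|w\|_2^2+\nu\|\nabla w\|_2^2\le\int u_{1i}w_j\,\partial_jw_i\le\frac\nu2\|\nabla w\|_2^2+\frac1{2\nu}\int|u_1|^2|w|^2 .$$

Apply (3.6) with $\epsilon=\nu^2$. Gronwall's inequality and (3.13) give (3.5). Solutions on different intervals thus agree, and $T$ is arbitrary. ∎

The cubic law is the limiting case of the lemma. On a plane wall, take a smooth solenoidal field $\phi$ with compact support in $y>0$ and $\phi_2\not\equiv0$. For $r\le h\to0$, set

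$$u=w=\big(h^{-1}\phi_1,\ r^{-1}\phi_2,\ h^{-1}\phi_3\big)(x/r,\,y/h,\,z/r).$$

Then $\|u\|_2^2$ is of order $h$, while $\int|u|^4$ and $\|\nabla u\|_2^2$ are of order $hr^{-2}$. For small $\epsilon$, (3.6) therefore fails if $N^3=o(r^{-2})$. Here

$$\|u\|_3^3=O(h/r),\qquad\|\Pi^\perp S\|_3^3=O(r^{-1}h^{-2}),\qquad\|y^\beta S\|_3^3=O(h^{3\beta+1}r^{-4}).$$

Taking $r=h^\gamma$ with $2<\gamma<(3\beta+1)/2$ shows that the lemma is false for $E=y^\beta\Pi+\Pi^\perp$ with any $\beta>1$. Taking $r=h$ shows that it is false for $E=yI$, which corresponds to the scalar damping $\nu_T\propto y^3|S|$.

Theorem 4 also covers a closed version of the model, in which the statistics are gathered from the solution itself. Divide time into equal windows and fix $0<\theta<1$. Start with $A=I$ and $M=B=0$. At the end of each window, evaluate $(A^*,M^*,B^*)$ from (2.4)–(2.5), using the time average over that window. Then update

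$$(A,M,B)\leftarrow(1-\theta)(A,M,B)+\theta\,(A^*,M^*,B^*).$$

This is a block form of the exponential smoothing of Cahuzac et al. (2010).

**Corollary.** *This closed system has a unique global weak solution for every initial field in $H$, with no assumption on the statistics.*

*Proof.* After $j$ updates, $(1-\theta)^jI\le A\le5I$. If $M\in L^3$ and $B\in L^{3/2}$, Theorem 4 gives a unique solution on the next window, with $S\in L^3$. Jensen's inequality then gives $M^*\in L^3$. Since $|B^*|\le K\langle|S'|(|M^*|+|S'|)\rangle$, it also gives $B^*\in L^{3/2}$. The claim follows by induction. ∎

## 4. Discussion and perspectives

The model (2.5) keeps what made the shear-improved model attractive: one constant, single-point averages and no geometrical input. It removes the three defects noted in §2.1, and replaces two asymptotic flux estimates by a bound valid at all shear rates. To our knowledge it is the first eddy-viscosity closure that combines the wall orders (1.2) with global uniqueness in three dimensions. Theorem 1 shows that the usual local models cannot combine their wall behaviour even with parabolicity. The added cost is 25 stored averages per point, one $5\times5$ inversion per update, and one matrix–vector product per evaluation.

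The results have definite limits. Smoothness and non-degeneracy of the ensemble are hypotheses of Theorem 3; we have not derived them from the model's own dynamics. Well-posedness is proved for prescribed statistics and for window averages, but not for averages fed back instantaneously. Theorems 2 and 3 describe exact averages, and the window version retains a start-up contribution of weight $(1-\theta)^j$. Theorem 1 concerns the differential equations. A fixed grid caps the growth rates, so the theorem does not contradict the practical success of local models.

Above all, we have not shown that (2.5) predicts mean profiles more accurately than existing closures. Since $\langle s^2\rangle=25/\operatorname{tr}C^{-1}$, its dissipation is governed by the weakest strain components, and it could prove too small on coarse anisotropic grids. The channel flows of Lévêque et al., at $Re_\tau=395$ and $590$, are the natural first test.

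## References

Agrawal, R., Whitmore, M. P., Griffin, K. P., Bose, S. T. & Moin, P. 2022 Non-Boussinesq subgrid-scale model with dynamic tensorial coefficients. arXiv:2202.05502.

Berselli, L. C. & Breit, D. 2021 On the existence of weak solutions for the steady Baldwin–Lomax model and generalizations. arXiv:2003.00691.

Cahuzac, A., Boudet, J., Borgnat, P. & Lévêque, E. 2010 *Phys. Fluids* **22**, 125104.

Carati, D. & Cabot, W. 1996 Anisotropic eddy viscosity models. *Proc. Summer Program*, Center for Turbulence Research, p. 249.

Chapman, D. R. & Kuhn, G. D. 1986 *J. Fluid Mech.* **170**, 265.

Chemin, J.-Y., Desjardins, B., Gallagher, I. & Grenier, E. 2000 *Math. Model. Numer. Anal.* **34**, 315.

Germano, M., Piomelli, U., Moin, P. & Cabot, W. H. 1991 *Phys. Fluids A* **3**, 1760.

Horiuti, K. 1993 *Phys. Fluids A* **5**, 146.

Ladyzhenskaya, O. A. 1969 *The Mathematical Theory of Viscous Incompressible Flow*, 2nd edn. Gordon and Breach.

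Langford, J. A. & Moser, R. D. 1999 *J. Fluid Mech.* **398**, 321.

Layton, W. 2026 On the energy dissipation rate of ensemble eddy viscosity models of turbulence: shear flows. arXiv:2603.11124.

Lévêque, E., Toschi, F., Shao, L. & Bertoglio, J.-P. 2007 *J. Fluid Mech.* **570**, 491; arXiv:nlin/0605053.

Lions, J.-L. 1969 *Quelques méthodes de résolution des problèmes aux limites non linéaires*. Dunod.

Lumley, J. L. 1978 *Adv. Appl. Mech.* **18**, 123.

Nicoud, F., Baya Toda, H., Cabrit, O., Bose, S. & Lee, J. 2011 *Phys. Fluids* **23**, 085106.

Nicoud, F. & Ducros, F. 1999 *Flow Turbul. Combust.* **62**, 183.

Pakzad, A. & Siddiqua, F. 2025 Statistics in a backscatter eddy viscosity turbulence model. arXiv:2412.19476.

Rappaz, J. & Rochat, J. 2016 *C. R. Math.* **354**, 499.

Rozema, W., Bae, H. J., Moin, P. & Verstappen, R. 2015 *Phys. Fluids* **27**, 085107.

Schumann, U. 1975 *J. Comput. Phys.* **18**, 376.

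Silvis, M. H., Remmerswaal, R. A. & Verstappen, R. 2017 *Phys. Fluids* **29**, 015105.

Silvis, M. H. & Verstappen, R. 2015 Physically-consistent subgrid-scale models for large-eddy simulation of incompressible turbulent flows. arXiv:1510.07881.

Temam, R. 1977 *Navier–Stokes Equations*. North-Holland.

Trias, F. X., Folch, D., Gorobets, A. & Oliva, A. 2015 *Phys. Fluids* **27**, 065103.

Verstappen, R. 2011 *J. Sci. Comput.* **49**, 94.

Vreman, A. W. 2004 *Phys. Fluids* **16**, 3670.

Zhang, Z. & Karniadakis, G. E. 2026 Well-posedness of neural turbulence closures and tangent dissipation. arXiv:2609.19647.
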